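\documentclass[oneside,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{con}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\theoremstyle{plain}
\newtheorem*{restatedA}{Theorem \ref{t.component}}
\newtheorem*{restatedB}{Theorem \ref{t.star}}
\newtheorem*{restatedC}{Theorem \ref{t.uncountable}}

\newcommand{\cals}{\mathcal S}
\newcommand{\calt}{\mathcal T}
\newcommand{\cald}{\mathcal D}
\newcommand{\call}{\mathcal L}
\newcommand{\calf}{\mathcal F}
\newcommand{\rk}{\operatorname{rk}}

\title{Monotone properties of component sizes are elusive}
\author{Claude}
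\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Aanderaa--Karp--Rosenberg Conjecture predicts that every nontrivial monotone property of graphs on $n$ vertices is \emph{elusive}: no algorithm can test it without looking at all pairs of vertices on some input. We prove the conjecture, for every $n$, for all properties that depend only on the sizes of the connected components. The same holds for uniform hypergraphs. For graphs, we obtain a wider criterion, in which only one star forest has to be checked against the graphs with fewer components. The proof writes the strategy by which Elekes, K\'atay and Kocsis showed that connectedness is elusive on $\mathbb N$ as a product in an exterior algebra, and then adds up many such products with suitable weights. We also show that connectedness is not elusive on any uncountable set, which completes the answer to a question of Csern\'ak and Soukup.
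\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s.intro}

\subsubsection*{\textbf{1.1. History}}

Let $\cals$ be a property of graphs on a given vertex set. Seeker wants to find out whether an unknown graph has $\cals$. She names pairs of vertices one at a time, and Hider, who may make up the graph as the game goes on, tells her whether they are edges. If Seeker has no way of reaching a verdict before all pairs are used up, then $\cals$ is called \emph{elusive}, or evasive. The central problem on this game goes back to the 1970s \cite{Ros,BEL}.

\begin{con}[Aanderaa--Karp--Rosenberg]\label{con.AKR}
For every $n$, all nontrivial monotone properties of graphs on $n$ vertices are elusive.
\end{con}

Kahn, Saks and Sturtevant \cite{KSS} proved this when $n$ is a prime power and when $n=6$. For arbitrary $n$, Rivest and Vuillemin \cite{RV} showed that $\Omega(n^2)$ questions are needed, and Scheidweiler and Triesch \cite{ST} obtained the bound $n^2/3-o(n^2)$. The conjecture is open already for $n=2p$ with $p$ prime \cite{AB}; see \cite{SW} for a recent account. For properties of $r$-uniform hypergraphs with $r\geq 3$, the general results we know of give only the order of magnitude $\Omega(n^r)$ \cite{KQS,Black}.

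Much of the work has therefore gone into classes of properties. Yao \cite{Yao} proved the bipartite version of the conjecture, and Triesch \cite{Tri} proved the conjecture for decreasing properties all of whose members are bipartite. Subgraph containment and properties of sparse graphs are treated, for large $n$, in \cite{CKS,BBKN,Shp}.

We consider the properties that are determined by the sizes of the components, and call them \emph{component properties}. The first example is connectedness, whose elusiveness is classical \cite{BEL}. Several other families have been analyzed one at a time, through their homology. They include graphs with few components, with a large component, with no small component, and with all component sizes divisible by a given number, as well as connected hypergraphs. See \cite[Ch~18]{Jon} and \cite{Sun,BW}. We know of no earlier result that covers the whole class when $n$ is not a prime power.

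The game on infinite sets was introduced by Csern\'ak and Soukup \cite{CS}, who asked, among other things, whether connectedness is elusive there. Elekes, K\'atay and Kocsis \cite{EKK} proved that it is elusive on $\mathbb N$. Their Hider keeps alive an increasing path from $0$ to every vertex. This strategy is our starting point.

\subsubsection*{\textbf{1.2. Results}}

Our main result settles Conjecture~\ref{con.AKR}, together with its hypergraph version, for component properties. The conjecture for arbitrary monotone properties is not resolved here.

\begin{restatedA}
Let $n\geq r\geq 2$. Every nontrivial monotone component property of $r$-uniform hypergraphs on $n$ vertices is elusive.
\end{restatedA}

For graphs, the proof uses very little of the assumption that only the component sizes matter.

\begin{restatedB}
Let $n\geq 2$, and let $\cals$ be a monotone property of graphs on $n$ vertices that holds for all connected graphs. Among the graphs that fail $\cals$ and have an isolated vertex, take those with the fewest components. If one of them is a star forest, then $\cals$ is elusive.
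\end{restatedB}

In both theorems we show that the simplicial complex associated with the property has nonzero rational homology. In particular, no nontrivial symmetric order ideal of the partition lattice is acyclic (Corollary~\ref{c.ideals}). The homology of symmetric order \emph{filters}, which is a different object, was described by Ehrenborg and Hedmark \cite{EH}.

Finally, we deal with the cardinals left open in \cite{EKK}.

\begin{restatedC}
Connectedness is not elusive on any uncountable vertex set.
\end{restatedC}

Thus connectedness is elusive on an infinite set exactly when the set is countable. This finishes Problem~(1)/(iv) of \cite[Sec~3]{CS}.

\subsubsection*{\textbf{1.3. Paper outline}}

Section~\ref{s.prelim} contains the definitions, the strategy of \cite{EKK} in the form we need, and the homological test for elusiveness. The main construction is in Section~\ref{s.construction}. In Section~\ref{s.elusive}, we derive Theorems~\ref{t.star} and~\ref{t.component} from it. Section~\ref{s.uncountable}, which is independent of Sections~\ref{s.construction} and~\ref{s.elusive}, proves Theorem~\ref{t.uncountable}. Some questions are collected in Section~\ref{s.problems}.

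Here are a few properties covered by our results. Each is elusive for every $n$ and for all parameters that make it nontrivial.
\begin{itemize}
\item At least $t$ pairs of vertices are joined by a path.
\item The $j$ largest components together have at least $t$ vertices.
\item No union of components has its size in a prescribed set.
\item The components cannot be packed into $j$ bins of capacity $t$.
\item One of the above holds, or the graph contains a fixed graph that is not a star forest.
\end{itemize}

\section{Preliminaries}\label{s.prelim}

Until Section~\ref{s.uncountable}, we fix integers $n\geq r\geq 2$ and a set $V$ of $n$ vertices. Graphs correspond to $r=2$, and all the main ideas are present in that case.

\subsubsection*{\textbf{2.1. The formal setting}}

An \textbf{edge} is an element of $[V]^r$, the set of $r$-element subsets of $V$. An \textbf{$r$-graph} is a set of edges. A \textbf{property} is a family $\cals$ of $r$-graphs that is closed under permuting $V$. It is \textbf{monotone} if $G\in\cals$ and $G\subseteq H$ imply $H\in\cals$. It is \textbf{nontrivial} if some $r$-graph has it and some $r$-graph fails it.

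We describe the game with the colors used in \cite{EKK}. All edges are white at the start. In a turn, Seeker plays a white edge, which Hider turns green (present) or red (absent). The property is \textbf{decided} once it has the same truth value on all $r$-graphs that contain the green edges and avoid the red ones. Seeker wins if this happens while some edge is still white. The property is \textbf{elusive} if she has no winning strategy.

\subsubsection*{\textbf{2.2. Basic observations and definitions}}

The \textbf{components} of an $r$-graph are the classes of the finest partition of $V$ in which every edge lies within one class. A component is either an \textbf{isolated vertex} or has at least $r$ vertices. In the latter case we call it \textbf{nontrivial}. A \textbf{star forest} is a graph whose components are stars, where isolated vertices count as stars.

\begin{defi}
The \textbf{type} of an $r$-graph is the multiset of the sizes of its components. A \textbf{component property} is a property that depends only on the type.
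\end{defi}

\begin{remark}
There are many monotone component properties of graphs. Given $k$ and any set $A$ of partitions of $n$ into $k$ parts, ``there are fewer than $k$ components, or the type is in $A$'' is one of them. Hence their number is at least $2^{p(n)/n}$, where $p$ is the partition function.
\end{remark}

\begin{defi}
The \textbf{rank} of an $r$-graph $G$ is
$$\rk G=\sum_C\,(|C|-r+1),$$
where $C$ runs over the nontrivial components of $G$.
\end{defi}

The rank of a graph is $n$ minus the number of its components. In particular, it is at most the number of edges.

\begin{remark}\label{r.rows}
The strategy of \cite[Sec~3]{EKK} for connectedness can be restated as follows. Order the vertices, and let the \emph{row} of a vertex consist of the edges joining it to earlier vertices. Hider answers green exactly to the last white edge of each row. Choosing one edge from each row always gives a spanning tree, so the graph can still turn out connected. It can also turn out disconnected as long as any row contains a white edge.

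What we take from this is that the rows \emph{partition} the edges, and that every choice of one edge per row produces the \emph{same} components. For a general component property we need several components, and we cannot fix their sizes in advance. We will therefore use all orderings of all possible components at once.
\end{remark}

\subsubsection*{\textbf{2.3. Exterior algebra}}

Let $E$ be a finite ordered set, and let $\Lambda$ be the exterior algebra over $\mathbb Q$ generated by the elements of $E$. For $G\subseteq E$, let $[G]$ be the wedge product of the elements of $G$ in increasing order. We use the inner product for which the $[G]$ form an orthonormal basis. The \textbf{support} of $\alpha\in\Lambda$ is the family of those $G$ for which $\langle\alpha,[G]\rangle\neq 0$. Put
$$\omega=\sum_{e\in E}e,\qquad
\partial(e_1\wedge\dots\wedge e_k)=\sum_{i=1}^k(-1)^{i-1}\,e_1\wedge\dots\wedge\widehat{e_i}\wedge\dots\wedge e_k .$$
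Then $\partial^2=0$, and for all $\alpha,\beta\in\Lambda$ and $e\in E$ we have
$$\partial(e\wedge\alpha)=\alpha-e\wedge\partial\alpha,\qquad
\langle\omega\wedge\alpha,\beta\rangle=\langle\alpha,\partial\beta\rangle .$$

If $\cald$ is a family of subsets of $E$ that is closed under taking subsets, let $C(\cald)$ be the span of $\{[G]:\ G\in\cald\}$. With $\partial$, this is the augmented chain complex of the simplicial complex $\cald$. Thus its homology is the reduced rational homology of $\cald$.

The following lemma is due to Kahn, Saks and Sturtevant \cite{KSS}. We include the short proof. In it, the game is played on the elements of $E$.

\begin{lemma}\label{l.KSS}
Suppose that Seeker has a strategy that decides membership in $\cald$ and always leaves an element of $E$ white. Then every $z\in C(\cald)$ with $\partial z=0$ is of the form $\partial y$ with $y\in C(\cald)$.
\end{lemma}

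\begin{proof}
We use induction on $|E|$. The assumption implies $E\neq\emptyset$. If $\cald=\emptyset$, then $z=0$. If $\cald$ contains all subsets of $E$, then $z=\partial(e\wedge z)$ for any $e\in E$.

Otherwise, Seeker has to make a first move, say $e$. Let
$$\cald_0=\{G\subseteq E\setminus\{e\}:\ G\in\cald\},\qquad \cald_1=\{G\subseteq E\setminus\{e\}:\ G\cup\{e\}\in\cald\}.$$
The induction hypothesis applies to both families, and $\cald_1\subseteq\cald_0$. Write $z=z_0+e\wedge z_1$ with $z_i\in C(\cald_i)$. From $\partial z=0$ we get $\partial z_1=0$, hence $z_1=\partial y_1$ for some $y_1\in C(\cald_1)$. Now $z+\partial(e\wedge y_1)=z_0+y_1$ is a cycle in $C(\cald_0)$, so it equals $\partial y_0$ for some $y_0\in C(\cald_0)$. Take $y=y_0-e\wedge y_1$.
\end{proof}

From now on, $E=[V]^r$. For a monotone property $\cals$, let $\Delta(\cals)$ be the simplicial complex formed by the $r$-graphs that fail $\cals$.

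\begin{lemma}\label{l.test}
Let $\cals$ be monotone, and suppose that $z,c\in\Lambda$ satisfy the following.

(1) We have $\partial z=0$, and every $r$-graph in the support of $z$ fails $\cals$.

(2) Every $r$-graph in the support of $\omega\wedge c$ has $\cals$.

(3) We have $\langle c,z\rangle\neq 0$.

Then $\Delta(\cals)$ has nonzero reduced rational homology, and $\cals$ is elusive.
\end{lemma}

\begin{proof}
By (1), $z$ is a cycle in $C(\Delta(\cals))$. If $z=\partial y$ with $y\in C(\Delta(\cals))$, then (2) gives $\langle c,z\rangle=\langle\omega\wedge c,y\rangle=0$, contrary to (3). Now apply Lemma~\ref{l.KSS}.
\end{proof}

\section{Line-ups and sunflowers}\label{s.construction}

In this section, we construct the elements $c$ and $z$ for Lemma~\ref{l.test}. Fix integers $s,m\geq 1$ and a decomposition
\begin{equation}\label{eq.decomposition}
V=K_1\cup\dots\cup K_s\cup Z\cup U
\end{equation}
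into disjoint sets, where $|K_i|=r-1$ for every $i$, $|Z|\leq r-2$, and $U=\{u_1,\dots,u_m\}$ has $m$ elements. We call the $K_i$ \textbf{kernels}. For graphs, the kernels are single vertices and $Z=\emptyset$. A wedge product indexed by a subset of $U$ is always taken in the order $u_1,\dots,u_m$, and the empty product is $1$.

\begin{defi}
A \textbf{line-up} of a set $X\subseteq U$ is a tuple $L=(L_1,\dots,L_s)$ of possibly empty sequences of elements of $X$, in which every element of $X$ occurs exactly once in total. The $i$th \textbf{team} of $L$ consists of $K_i$ and the vertices in $L_i$.

If $u$ occurs in $L_i$, then the \textbf{row} of $u$ is the set of edges formed by $u$ and $r-1$ other vertices, each of which is in $K_i$ or precedes $u$ in $L_i$. Let $\rho_L(u)\in\Lambda$ be the sum of the edges in this row, and put
$$\gamma_L=\bigwedge_{u\in X}\rho_L(u).$$
\end{defi}

\begin{remark}\label{r.lineups}
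The two features singled out in Remark~\ref{r.rows} are still present.

(a) The rows of $L$ partition the edges that lie within a team. Indeed, such an edge is too large to lie in a kernel, and it belongs to the row of its last vertex in $L_i$ and to no other row.

(b) The support of $\gamma_L$ consists of the $r$-graphs that have one edge from each row and no further edges. The nontrivial components of such an $r$-graph are exactly the teams with $L_i$ nonempty, as one sees by adding the vertices of $L_i$ in order. Hence its rank is $|X|$.
\end{remark}

Let $\call$ be the set of line-ups of $U$, and let $\call_j$ be the set of line-ups of $U\setminus\{u_j\}$. If $s=1$, put $\lambda_1=1$. If $s\geq 2$, put $\lambda_1=\dots=\lambda_{s-1}=1$ and $\lambda_s=-1/(s-1)$, so that
\begin{equation}\label{eq.weights}
\frac1{\lambda_1}+\dots+\frac1{\lambda_s}=0\qquad(s\geq 2).
\end{equation}
The \textbf{weight} of a line-up is $w(L)=\prod_i\lambda_i^{|L_i|}$, where $|L_i|$ is the length of $L_i$. Define
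$$c=\sum_{j=1}^m(-1)^{j-1}\sum_{L\in\call_j}w(L)\,\gamma_L .$$

\begin{lemma}\label{l.cocycle}
Every $r$-graph $H$ in the support of $\omega\wedge c$ has $m$ edges and satisfies at least one of the following.

(I) We have $\rk H\geq m$, and $H$ has an isolated vertex.

(II) We have $\rk H\geq m+1$.

(III) The $r$-graph $H$ is connected.
\end{lemma}

\begin{proof}
\textbf{Outline.} Multiplying $\gamma_L$ by $\omega$ adds one edge. Edges within a team contribute nothing, because they add up to a sum of factors of $\gamma_L$. The edges that attach the leftover vertex to a team form a new row, and by \eqref{eq.weights} the unwanted terms of this kind cancel. All other edges lead to (I) or (II).

\textbf{Detailed proof.} Since $c$ has degree $m-1$, the statement on the number of edges is clear. Fix $j$ and $L\in\call_j$. For $1\leq i\leq s$, let $L^i\in\call$ be obtained by appending $u_j$ to the end of $L_i$. This does not change the rows of the other vertices. Call an edge \emph{stray} for $L$ if it does not lie within a team of any of $L^1,\dots,L^s$, and let $\beta_L$ be the sum of the stray edges. The rows of $u_j$ in $L^1,\dots,L^s$ are pairwise disjoint, so Remark~\ref{r.lineups}~(a) gives
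$$\omega=\sum_{u\in U\setminus\{u_j\}}\rho_L(u)+\sum_{i=1}^s\rho_{L^i}(u_j)+\beta_L .$$
Each $\rho_L(u)$ is a factor of $\gamma_L$ of degree one, hence $\rho_L(u)\wedge\gamma_L=0$. Moving $\rho_{L^i}(u_j)$ to the $j$th place gives $\rho_{L^i}(u_j)\wedge\gamma_L=(-1)^{j-1}\gamma_{L^i}$. Therefore $\omega\wedge c=A+B$, where
$$A=\sum_{j=1}^m\sum_{L\in\call_j}\sum_{i=1}^s w(L)\,\gamma_{L^i},\qquad
B=\sum_{j=1}^m(-1)^{j-1}\sum_{L\in\call_j}w(L)\,\beta_L\wedge\gamma_L .$$

\textbf{Claim 1.} Every $H$ in the support of $A$ satisfies (I) or (III).

Fix $M\in\call$ and $i$. If $M_i$ is empty, then $M$ is not of the form $L^i$. Otherwise, $M=L^i$ for exactly one pair $(j,L)$, found by deleting the last vertex of $M_i$, and then $w(L)=w(M)/\lambda_i$. Thus
$$A=\sum_{M\in\call}w(M)\Bigl(\sum_{i:\,|M_i|\geq 1}\frac1{\lambda_i}\Bigr)\gamma_M .$$
So $H$ is in the support of some $\gamma_M$ whose coefficient in this sum is nonzero. By Remark~\ref{r.lineups}~(b), $\rk H=m$. If $Z\neq\emptyset$ or some $M_i$ is empty, then $H$ has an isolated vertex and (I) holds. Otherwise, \eqref{eq.weights} forces $s=1$. Then the only team is $V$ and (III) holds. This proves the claim.

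\textbf{Claim 2.} Every $H$ in the support of $B$ satisfies (I) or (II).

We have $H=G\cup\{e\}$, where $G$ is in the support of $\gamma_L$ for some $L\in\call_j$, and $e$ is stray for $L$. By Remark~\ref{r.lineups}~(b), $\rk G=m-1$ and $u_j$ is isolated in $G$. Suppose that $e$ meets $p$ nontrivial components of $G$ and contains $q$ isolated vertices of $G$. Adding $e$ merges all of these into one component, so
$$\rk H-\rk G=(p-1)(r-1)+q .$$
This number is positive. Indeed, $p=0$ implies $q=r$, and $(p,q)=(1,0)$ would put $e$ within a team. Hence (I) holds if $H$ has an isolated vertex.

Now assume that $H$ has no isolated vertex. Then $e$ contains all isolated vertices of $G$, including $u_j$, so $q\geq 1$.

\textbf{Case 1.} $p\geq 2$. Then $\rk H-\rk G\geq r\geq 2$, and (II) holds.

\textbf{Case 2.} $p=1$. If $q=1$, then $e\setminus\{u_j\}$ lies within a team of $L$, so $e$ is not stray. Hence $q\geq 2$, and (II) holds.

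\textbf{Case 3.} $p=0$. Then $e$ is the set of all isolated vertices of $G$. If $h$ of the sequences $L_i$ are empty, this gives $r=1+|Z|+h(r-1)$. As $|Z|\leq r-2$, we must have $h=1$ and $Z=\emptyset$. But then $e=K_i\cup\{u_j\}$ for some $i$, which is not stray. So this case does not occur.

The two claims prove the lemma.
\end{proof}

We turn to the cycle. Fix integers $b_1,\dots,b_s\geq 0$ with
\begin{equation}\label{eq.petals}
b_1+\dots+b_s=m-1 .
\end{equation}
Let $\calf_j$ be the set of maps $f:U\setminus\{u_j\}\to\{1,\dots,s\}$ with $|f^{-1}(i)|=b_i$ for every $i$. For a map $f$ from a subset $X$ of $U$ to $\{1,\dots,s\}$, put
$$\zeta_f=\bigwedge_{u\in X}\bigl(K_{f(u)}\cup\{u\}\bigr),$$
and define
$$z=\sum_{j=1}^m(-1)^{j-1}\sum_{f\in\calf_j}\zeta_f .$$
All $r$-graphs in the support of $z$ are isomorphic to a single $r$-graph, which we denote by $F(b_1,\dots,b_s)$. It consists of $s$ disjoint sunflowers, the $i$th having kernel $K_i$ and $b_i$ petals of one vertex each, and of $|Z|+1$ further isolated vertices. For $r=2$, it is a star forest.

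\begin{lemma}\label{l.cycle}
We have $\partial z=0$.
\end{lemma}

\begin{proof}
Every term of $\partial z$ is of the form $\pm\zeta_g$, where the domain of $g$ is $U\setminus\{u_p,u_q\}$ for some $p<q$. Moreover, there is a unique $i$ with $|g^{-1}(i)|=b_i-1$, and the other fibers have the prescribed sizes. Such a $g$ arises exactly twice. It arises from the map in $\calf_p$ that extends $g$ by $u_q\mapsto i$. There the deleted factor is in place $q-1$, so the sign is $(-1)^{p-1}(-1)^{q-2}$. It also arises from the map in $\calf_q$ that extends $g$ by $u_p\mapsto i$. There the deleted factor is in place $p$, so the sign is $(-1)^{q-1}(-1)^{p-1}$. The two terms cancel.
\end{proof}

\begin{lemma}\label{l.pairing}
We have $\langle c,z\rangle=m!\,\prod_{i}\lambda_i^{b_i}\neq 0$.
\end{lemma}

\begin{proof}
Let $f\in\calf_j$ and $L\in\call_k$. If $\langle\gamma_L,\zeta_f\rangle\neq 0$, then every edge $K_{f(u)}\cup\{u\}$ lies within a team of $L$. Hence $k=j$, and $L_i$ is an ordering of $f^{-1}(i)$ for every $i$. Conversely, for such an $L$ the edge $K_{f(u)}\cup\{u\}$ belongs to the row of $u$. The rows are disjoint and both products are taken in the same order, so $\langle\gamma_L,\zeta_f\rangle=1$.

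For each $f$ there are $\prod_i b_i!$ such line-ups, all of weight $\prod_i\lambda_i^{b_i}$. The signs $(-1)^{j-1}$ in $c$ and $z$ multiply to $1$. Finally, there are $m$ choices of $j$, and $|\calf_j|=(m-1)!/\prod_i b_i!$.
\end{proof}

Lemmas~\ref{l.cocycle}, \ref{l.cycle} and~\ref{l.pairing} verify the assumptions of Lemma~\ref{l.test} in the following situation.

\begin{prop}\label{p.criterion}
Assume \eqref{eq.decomposition} and \eqref{eq.petals}. Let $\cals$ be a monotone property that fails for $F(b_1,\dots,b_s)$ and holds for every $r$-graph with $m$ edges that satisfies (I), (II) or (III). Then $\Delta(\cals)$ has nonzero reduced rational homology, and $\cals$ is elusive. \qed
\end{prop}

\begin{remark}
For $r=2$, both ingredients have relatives in the literature. The $r$-graphs in the support of $\gamma_L$ are increasing forests, which form the broken-circuit basis of the Orlik--Solomon algebra of the complete graph; see \cite{OT}. The chain $z$ is the fundamental cycle of a chessboard complex \cite{BLVZ}, or of a multiple chessboard complex \cite{JVZ}, with one more column than there are rooks. The step that adapts them to an arbitrary component property is the cancellation by \eqref{eq.weights}.
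\end{remark}

\section{Elusive properties}\label{s.elusive}

It remains to choose the parameters. In both proofs, they are read off from an $r$-graph that fails the property, has an isolated vertex, and has the largest possible rank subject to these two conditions. We begin with graphs.

\begin{theorem}\label{t.star}
Let $n\geq 2$, and let $\cals$ be a monotone property of graphs on $n$ vertices that holds for all connected graphs. Among the graphs that fail $\cals$ and have an isolated vertex, take those with the fewest components. If one of them is a star forest, then $\cals$ is elusive.
\end{theorem}

\begin{proof}
Let the star forest consist of an isolated vertex and $s\geq 1$ further stars, the $i$th of which has $b_i\geq 0$ edges. Put $m=n-s$. Then \eqref{eq.petals} holds, and we can fix a decomposition \eqref{eq.decomposition} with $Z=\emptyset$. Our star forest is isomorphic to $F(b_1,\dots,b_s)$.

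Let $H$ be a graph with $m$ edges. If (I) holds, then $H$ has an isolated vertex and at most $n-m=s$ components, so $H\in\cals$ by minimality. Condition (II) is impossible, since the rank of a graph does not exceed its number of edges. If (III) holds, then $H\in\cals$ by assumption. Thus Proposition~\ref{p.criterion} applies.
\end{proof}

Since every type is the type of a star forest, this already proves the main theorem for graphs. For hypergraphs, we also need to take care of the surplus isolated vertices and of condition (II).

\begin{theorem}\label{t.component}
Let $n\geq r\geq 2$. Every nontrivial monotone component property of $r$-uniform hypergraphs on $n$ vertices is elusive.
\end{theorem}

\begin{proof}
Let $\cals$ be such a property. The empty $r$-graph fails $\cals$. Hence we can choose an $r$-graph $G$ of maximal rank among those that fail $\cals$ and have an isolated vertex. Put $m=\rk G+1$.

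Let $a_1,\dots,a_p$ be the sizes of the nontrivial components of $G$. Write the number of isolated vertices of $G$ as
$$1+q(r-1)+t,\qquad q\geq 0,\quad 0\leq t\leq r-2,$$
and let $s=p+q$. We have $s\geq 1$, since $p=0$ and $n\geq r$ imply $q\geq 1$. Put $b_i=a_i-r+1$ for $i\leq p$, and $b_i=0$ for $p<i\leq s$. Then
$$b_1+\dots+b_s=\rk G=m-1\qquad\text{and}\qquad n=s(r-1)+t+m .$$
So \eqref{eq.petals} holds, and there is a decomposition \eqref{eq.decomposition} with $|Z|=t$. The $r$-graph $F(b_1,\dots,b_s)$ has the same type as $G$, hence it fails $\cals$. By Proposition~\ref{p.criterion}, it suffices to check that every $H$ satisfying (I), (II) or (III) has $\cals$.

\textbf{Case 1.} Condition (I) holds. Then $H\in\cals$ by the choice of $G$.

\textbf{Case 2.} Condition (II) holds. Take a nontrivial component $C$ of $H$ and a vertex $v\in C$. Let $H^+=H\cup[C]^r$, and let $H^-$ be obtained from $H^+$ by deleting the edges that contain $v$. If $|C|>r$, then $C\setminus\{v\}$ is a nontrivial component of $H^-$. If $|C|=r$, then all vertices of $C$ are isolated in $H^-$. Either way, $\rk H^-=\rk H-1\geq m$ and $v$ is isolated in $H^-$. Thus $H^-\in\cals$ by Case~1, and $H^+\in\cals$ by monotonicity. As $H$ and $H^+$ have the same type, $H\in\cals$.

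\textbf{Case 3.} Condition (III) holds. Then $H$ has the same type as $[V]^r$, which has $\cals$ because $\cals$ is nontrivial and monotone.
\end{proof}

The next corollary gives many properties that are covered by Theorem~\ref{t.star} but are not component properties.

\begin{cor}
Let $\cals$ be a nontrivial monotone component property of graphs, and let $\calt$ be any monotone graph property that fails for all star forests. Then $\cals\cup\calt$ is elusive.
\end{cor}

\begin{proof}
All connected graphs have $\cals$. Among the graphs that fail $\cals$ and have an isolated vertex, choose one with the fewest components. We may take it to be a star forest, and then it fails $\calt$ too. Every graph with an isolated vertex and fewer components has $\cals$. Hence Theorem~\ref{t.star} applies to $\cals\cup\calt$.
\end{proof}

Let $\Pi_n$ be the lattice of partitions of $V$ ordered by refinement, and let $\hat 0$ be the partition into singletons.

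\begin{cor}\label{c.ideals}
Let $I$ be a nonempty proper subset of $\Pi_n$ that is closed under refinement and under permuting $V$. Then the order complex of $I\setminus\{\hat 0\}$ has nonzero reduced rational homology.
\end{cor}

\begin{proof}
Let $\cals$ consist of the graphs whose partition into components is not in $I$. This is a nontrivial monotone component property. We proved Theorem~\ref{t.component} through Proposition~\ref{p.criterion}, so $\Delta(\cals)$ has nonzero reduced rational homology. Turning every component into a clique is a closure operator on the poset of nonempty members of $\Delta(\cals)$, and its image is isomorphic to $I\setminus\{\hat 0\}$. A finite poset is homotopy equivalent to its image under a closure operator \cite[Sec~10]{Bj}, which completes the proof.
\end{proof}

\section{Countable versus uncountable}\label{s.uncountable}

In this section, $r=2$ and $V$ is infinite. We use the rules of \cite{CS}. The turns are indexed by ordinals, and at a limit ordinal every edge played earlier keeps its color. The game stops as soon as the property is decided, and Seeker wins if a white edge is left at that time.

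The strategy in Remark~\ref{r.rows} depends on every row having a last white edge, and the vertices of an uncountable set cannot be ordered so that all rows are finite. We show that no other strategy works either.

\begin{theorem}\label{t.uncountable}
Connectedness is not elusive on any uncountable vertex set.
\end{theorem}

\begin{proof}
\textbf{Outline.} Seeker forces Hider to build a countably infinite green component to which every outside vertex has either no white edges or infinitely many. Hider cannot enlarge such a component without losing.

\textbf{Detailed proof.} We start with a position that is always good for Seeker.

\textbf{Observation.} If both ends of a white edge $e$ lie in the same component of the green graph, then Seeker can win. She plays all the other white edges. The color of $e$ has no effect on the components, so connectedness is decided while $e$ is white.

Fix a well-ordering $<$ of $V$, and let $C_0$ consist of one vertex. For each natural number $k$, Seeker plays Stage $k$ as follows. She runs through the vertices $v\notin C_k$ in increasing order, and for each of them she plays the white edges between $v$ and $C_k$. The stage ends at the first green answer. If this answer is given while she is dealing with the vertex $v_k$, she sets $C_{k+1}=C_k\cup\{v_k\}$. Thus $C_k$ is finite, the green edges form a spanning tree of $C_k$ at the start of Stage $k$, and every edge played so far meets $C_k$.

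If some Stage $k$ produces no green answer, then all edges leaving $C_k$ become red. The graph is then known to be disconnected, while the edges outside $C_k$ are white, so Seeker wins. We may therefore assume that all stages end with a green answer. Let $C=\bigcup_k C_k$. This is a countably infinite component of the green graph. The set $V\setminus C$ is infinite because $V$ is uncountable, and all edges within it are white.

\textbf{Claim.} For every $v\notin C$, either all edges between $v$ and $C$ are red, or infinitely many of them are white.

Suppose first that $v<v_k$ for infinitely many $k$. Given $u\in C$, choose such a $k$ with $u\in C_k$. Seeker has finished with $v$ before Stage $k$ ends, so $uv$ is red. Otherwise, there is $l$ such that $v>v_k$ for all $k\geq l$. Then no edge at $v$ is played from Stage $l$ on, so all edges between $v$ and $C\setminus C_l$ are white. This proves the claim.

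Now Seeker takes the vertices $v\notin C$ of the second kind one after another, and plays the white edges between $v$ and $C$ in order type $\omega$. If Hider ever answers green, then at the first such answer $v$ joins the green component $C$ while it still has white edges to $C$, and the observation applies. If all answers are red, then all edges leaving $C$ are red. The graph is known to be disconnected, and the edges within $V\setminus C$ are still white. Seeker wins in both cases.
\end{proof}

Connectedness is elusive on countably infinite sets under these rules \cite[Sec~3]{EKK}. So the elusiveness of a natural monotone property can depend on the cardinality of the infinite vertex set.

\section{Open problems}\label{s.problems}

The star forest in Theorem~\ref{t.star} is used only to build the cycle $z$. Removing this assumption would give a counterpart of Triesch's theorem \cite{Tri}, with disconnected graphs in place of bipartite ones.

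\begin{question}
Let $\cals$ be a nontrivial monotone property of graphs on $n$ vertices that holds for all connected graphs. Is $\cals$ elusive?
\end{question}

Our proof starts from an explicit strategy, but the strategy it produces comes from Lemma~\ref{l.KSS} and is not explicit.

\begin{question}
Is there a simple winning rule for Hider that works for every nontrivial monotone component property?
\end{question}

Monotonicity is needed in Lemma~\ref{l.KSS}, and we do not know whether it is needed in Theorem~\ref{t.component}.

\begin{question}
Is every component property that distinguishes the empty graph from the complete graph elusive?
\end{question}

On infinite sets, Theorem~\ref{t.component} has no direct analogue. For example, having no isolated vertex is not elusive there \cite{CS}.

\begin{question}
Which monotone component properties are elusive on countably infinite sets, and which are elusive on uncountable sets?
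\end{question}

\begin{thebibliography}{99}

\bibitem{AB} A.~Angel and J.~Borja, \emph{The evasiveness conjecture and graphs on $2p$ vertices}, arXiv:1603.04412.

\bibitem{BBKN} L.~Babai, A.~Banerjee, R.~Kulkarni and V.~Naik, \emph{Evasiveness and the distribution of prime numbers}, STACS 2010, 71--82.

\bibitem{BEL} M.~R.~Best, P.~van Emde Boas and H.~W.~Lenstra, Jr., \emph{A sharpened version of the Aanderaa--Rosenberg conjecture}, Report ZW 30/74, Mathematisch Centrum, Amsterdam, 1974.

\bibitem{Bj} A.~Bj\"orner, \emph{Topological methods}, in: Handbook of Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem{BLVZ} A.~Bj\"orner, L.~Lov\'asz, S.~T.~Vre\'cica and R.~T.~\v Zivaljevi\'c, \emph{Chessboard complexes and matching complexes}, J. London Math. Soc. 49 (1994), 25--39.

\bibitem{BW} A.~Bj\"orner and V.~Welker, \emph{The homology of ``$k$-equal'' manifolds and related partition lattices}, Adv. Math. 110 (1995), 277--313.

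\bibitem{Black} T.~Black, \emph{Monotone properties of $k$-uniform hypergraphs are weakly evasive}, ITCS 2015.

\bibitem{CKS} A.~Chakrabarti, S.~Khot and Y.~Shi, \emph{Evasiveness of subgraph containment and related properties}, SIAM J. Comput. 31 (2001), 866--875.

\bibitem{CS} T.~Csern\'ak and L.~Soukup, \emph{Elusive properties of infinite graphs}, arXiv:2112.14689.

\bibitem{EH} R.~Ehrenborg and D.~Hedmark, \emph{Filters in the partition lattice}, arXiv:1606.01443.

\bibitem{EKK} M.~Elekes, T.~K\'atay and A.~Kocsis, \emph{Elusive properties of countably infinite graphs}, arXiv:2503.11798.

\bibitem{JVZ} D.~Joji\'c, S.~T.~Vre\'cica and R.~T.~\v Zivaljevi\'c, \emph{Multiple chessboard complexes and the colored Tverberg problem}, J. Combin. Theory Ser. A 145 (2017), 400--425.

\bibitem{Jon} J.~Jonsson, \emph{Simplicial Complexes of Graphs}, Lecture Notes in Mathematics 1928, Springer, 2008.

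\bibitem{KSS} J.~Kahn, M.~Saks and D.~Sturtevant, \emph{A topological approach to evasiveness}, Combinatorica 4 (1984), 297--306.

\bibitem{KQS} R.~Kulkarni, Y.~Qiao and X.~Sun, \emph{Any monotone property of $3$-uniform hypergraphs is weakly evasive}, Theoret. Comput. Sci. 588 (2015), 16--23.

\bibitem{OT} P.~Orlik and H.~Terao, \emph{Arrangements of Hyperplanes}, Springer, 1992.

\bibitem{RV} R.~L.~Rivest and J.~Vuillemin, \emph{On recognizing graph properties from adjacency matrices}, Theoret. Comput. Sci. 3 (1976), 371--384.

\bibitem{Ros} A.~L.~Rosenberg, \emph{On the time required to recognize properties of graphs: a problem}, SIGACT News 5 (1973), 15--16.

\bibitem{ST} R.~Scheidweiler and E.~Triesch, \emph{A lower bound for the complexity of monotone graph properties}, SIAM J. Discrete Math. 27 (2013), 257--265.

\bibitem{Shp} I.~E.~Shparlinski, \emph{Evasive properties of sparse graphs and some linear equations in primes}, arXiv:1304.0188.

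\bibitem{SW} X.~Sun and C.~Wang, \emph{An $\Omega(n^{3/2})$ randomized query lower bound for monotone graph properties}, arXiv:2612.06110.

\bibitem{Sun} S.~Sundaram, \emph{Applications of the Hopf trace formula to computing homology representations}, Contemp. Math. 178 (1994), 277--309.

\bibitem{Tri} E.~Triesch, \emph{On the recognition complexity of some graph properties}, Combinatorica 16 (1996), 259--268.

\bibitem{Yao} A.~C.-C.~Yao, \emph{Monotone bipartite graph properties are evasive}, SIAM J. Comput. 17 (1988), 517--520.

\end{thebibliography}

\end{document}
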